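\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\wsp}[1]{\overline{[#1]}^{w^*}}
\newcommand{\MJ}{\mathbb{M}_J}

\begin{document}

\title[Stable isomorphism by alternating dilations]
{Stable isomorphism of dual operator spaces by alternating dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eleftherakis, Paulsen and
Todorov that $\Delta$-equivalence and stable isomorphism are the same
relation on dual operator spaces. An isomorphism of $M_J(X)$ onto
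$M_J(Y)$ gives a single space two actions of the scalar matrices. We
dilate a representation of this space alternately for the two actions.
In the limit both are spatial, and $X$ and $Y$ appear as TRO-equivalent
corners. Multiplier algebras, injective envelopes and module tensor
products are not used. The same proof yields the corresponding theorems
for dual operator algebras and dual operator systems.
\end{abstract}

\maketitle

\section{Introduction}

Morita equivalence entered the theory of operator algebras through the
work of Rieffel \cite{rief}. For $\sigma$-unital $C^*$-algebras, Brown,
Green and Rieffel \cite{bgr} identified its strong form with stable
isomorphism. Eleftherakis \cite{ele} introduced a Morita type relation
for unital dual operator algebras, called $\Delta$-equivalence, and
Eleftherakis and Paulsen \cite{ep} proved a stable isomorphism theorem
for it. Eleftherakis, Paulsen and Todorov \cite[Theorem 2.5]{ept} then
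showed that $\Delta$-equivalence and stable isomorphism coincide for
arbitrary dual operator spaces.

Their proof reduces both implications to the theorem for algebras. For
the passage from $\Delta$-equivalence to stable isomorphism, a direct
argument has since been given by Koutsonikos-Kouloumpis
\cite[Theorem 4.3]{kk}. The converse has required more machinery. In
\cite{ept} it uses the adjointable multiplier algebras $A_l(X)$ and
$A_r(X)$, whose theory rests on the injective envelope. It also uses the
fact that these are $W^*$-algebras acting normally on $X$, the
isomorphism $A_l(M_J(X))\cong M_J(A_l(X))$ of \cite{bz}, and the
representation theorem for dual operator bimodules. The converse can
instead be deduced from the transitivity of $\Delta$-equivalence, as is
noted in \cite{kk}, but in \cite{ept} transitivity is a consequence of
the theorem. Independent proofs of transitivity are given by
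Eleftherakis and Kakariadis \cite{ek} in the norm closed setting and in
\cite[Section 3]{kk} for dual operator systems. They again represent the
space as a bimodule over its multiplier algebras, then induce
representations along TRO's, and finally appeal to the transitivity of
TRO-equivalence.

In this paper we prove the theorem without any of these tools. Beyond
basic facts about $w^*$-topologies and von Neumann algebras, we use only
the factorization $V^*\pi(\cdot)W$ of a completely bounded map. It
dilates any representation of $M_J(X)$ to one in which the scalar
matrices act spatially. If $M_J(X)\cong M_J(Y)$, we do this for $X$ and
for $Y$ in turn. Each step may undo what the previous one achieved, but
both actions are spatial in the limit (Proposition \ref{both}). The
required TRO's can then be written down.

The alternating construction is the new part of the proof. Its
conclusion could also be obtained from multiplier theory
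\cite{ble}, \cite[Sections 3.8 and 4.7]{bm}, and its ingredients have
precedents. Compressing to cyclic subspaces in order to keep
$w^*$-continuity is a device from the representation theorems of Effros
and Ruan \cite{er} and Le Merdy \cite{lm}. Limits of successive
dilations are used by Dritschel and McCullough \cite{dm} and Arveson
\cite{arv} to construct maximal dilations. Building TRO's from the
algebra generated by two actions is the idea behind the transitivity of
TRO-equivalence in \cite{ept} and \cite{ek}. For the other implication
we claim no novelty. We obtain the operators of \cite[Theorem 4.3]{kk}
by the classical comparison of projections; see also
\cite[Lemma 8.5.23 and Theorem 8.5.28]{bm}.

Section \ref{main} contains the complete proof of both implications. In
Section \ref{appl} we recover the theorems for algebras \cite{ep} and
for operator systems \cite{kk}, and we show by an example that a change
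of representation cannot be avoided.

We write $[\cl S]$ for the linear span of a set $\cl S$, and $P_H$ for
the orthogonal projection onto a closed subspace $H$. A \textbf{TRO}
(ternary ring of operators) is a subspace $M\subseteq B(H,K)$ with
$MM^*M\subseteq M$. An \textbf{embedding} of a dual operator space $X$
is a $w^*$-continuous complete isometry $X\to B(K,H)$. Embeddings exist,
and by the Krein--Smulian theorem each is a $w^*$-homeomorphism onto a
$w^*$-closed subspace \cite[Lemma 1.4.7 and Theorem A.2.5]{bm}. An
\textbf{isomorphism} of dual operator spaces is a surjective
$w^*$-continuous complete isometry. Since the predual of $X$ is norm
closed in the dual of $X$, a bounded linear map $\Phi:X\to B(K,H)$ is
$w^*$-continuous as soon as the functionals
$\langle\Phi(\cdot)\xi,\eta\rangle$ are, for $\xi$ and $\eta$ in total
subsets of $K$ and $H$.

For a non-empty set $J$ we put $\MJ=B(\ell^2_J)$, with matrix units
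$e_{ij}$. If $X\subseteq B(K,H)$ is $w^*$-closed, $M_J(X)$ denotes the
space of bounded operators $\ell^2_J\otimes K\to\ell^2_J\otimes H$ with
all matrix entries in $X$. It is the $w^*$-closed span of the operators
$e_{ij}\otimes x$, $x\in X$, and it is an $\MJ$-bimodule under matrix
multiplication. As a dual operator space and as a bimodule it does not
depend on the embedding of $X$. General references are \cite{bm} and
\cite{paul}.

\section{$\Delta$-equivalent and stably isomorphic spaces}\label{main}

We start with the relations introduced in \cite{ept}.

\begin{definition}\label{defs}
(i) Two $w^*$-closed spaces $X\subseteq B(K_1,K_2)$ and
$Y\subseteq B(H_1,H_2)$ are \textbf{TRO-equivalent} if, for some TRO's
$M_k\subseteq B(H_k,K_k)$, $k=1,2$,
\begin{equation}\label{tro}
X=\wsp{M_2YM_1^*}\quad\text{and}\quad Y=\wsp{M_2^*XM_1}.
\end{equation}

(ii) Two dual operator spaces are \textbf{$\Delta$-equivalent} if they
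have embeddings with TRO-equivalent ranges.

(iii) Two dual operator spaces $X$ and $Y$ are \textbf{stably
isomorphic} if there is an isomorphism $M_J(X)\to M_J(Y)$ for some $J$.
\end{definition}

\begin{theorem}[Eleftherakis--Paulsen--Todorov]\label{thm}
Dual operator spaces $X$ and $Y$ are $\Delta$-equivalent precisely when
they are stably isomorphic.
\end{theorem}

Under either relation the zero space is related only to itself, so we
assume that $X$ and $Y$ are non-zero. The first implication rests on a
well-known property of TRO's.

\begin{lemma}\label{unitary}
Let $M\subseteq B(H,K)$ be a $w^*$-closed TRO, and let $p$ and $q$ be
the projections onto $\overline{[M^*K]}$ and $\overline{[MH]}$. If $J$
is infinite and $|J|\geq\dim H,\dim K$, then there is $U\in M_J(M)$ with
$U^*U=1\otimes p$ and $UU^*=1\otimes q$.
\end{lemma}

\begin{proof}
Regard $B(H,K)$ as a corner of $B(K\oplus H)$. The span of $1$, $M$,
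$M^*$, $MM^*$ and $M^*M$ is a $*$-algebra. Its $w^*$-closure $N$ is a
von Neumann algebra which contains $p$ and $q$, and $qNp=M$.

Take a maximal family $(v_i)$ of non-zero partial isometries in $M$ with
orthogonal initial projections, and put $r=p-\sum_i v_i^*v_i$. If
$r\neq0$, then $mr\neq0$ for some $m\in M$, and the partial isometry in
the polar decomposition of $mr$ lies in $qNr\subseteq M$. This
contradicts maximality, so $\sum_i v_i^*v_i=p$.

The family has at most $|J|$ members, so we may choose isometries
$s_i\in\MJ$ with orthogonal ranges. Then
$v=\sum_i s_i\otimes v_i\in M_J(N)$ satisfies $v^*v=1\otimes p$ and
$vv^*\leq1\otimes q$. By symmetry, $1\otimes q$ is also equivalent to a
subprojection of $1\otimes p$. By the Schr\"oder--Bernstein theorem for
projections \cite[Proposition 6.2.4]{kr}, there is $U\in M_J(N)$ with
$U^*U=1\otimes p$ and $UU^*=1\otimes q$. Its entries lie in $qNp=M$.
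\end{proof}

\begin{proof}[Proof that $\Delta$-equivalence implies stable isomorphism]
We may assume that (\ref{tro}) holds and, after taking closures, that
$M_1$ and $M_2$ are $w^*$-closed. Lemma \ref{unitary} gives
$p_k,q_k,U_k$ for $M_k$, $k=1,2$, with a common $J$. The maps
\[
y\mapsto U_2yU_1^*\quad\text{and}\quad x\mapsto U_2^*xU_1
\]
are $w^*$-continuous complete contractions. They send $M_J(Y)$ into
$M_J(X)$ and $M_J(X)$ into $M_J(Y)$, respectively, since by (\ref{tro})
they do so on matrices with one non-zero entry. Also by (\ref{tro}),
$q_2xq_1=x$ for $x\in X$ and $p_2yp_1=y$ for $y\in Y$. Hence the two
maps are inverse to each other.
\end{proof}

For the converse we use the factorization theorem of Haagerup, Paulsen
and Wittstock \cite[Theorems 8.2 and 8.4]{paul}. The form below follows
from the case $H=K$ by regarding $B(K,H)$ as a corner of $B(H\oplus K)$.

\begin{theorem}\label{hpw}
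Let $Z$ be a subspace of a unital $C^*$-algebra $C$ and let
$\Phi:Z\to B(K,H)$ be linear with $\|\Phi\|_{cb}=1$. There are a unital
$*$-homomorphism $\pi:C\to B(L)$ and isometries $V:H\to L$, $W:K\to L$
such that $\Phi(z)=V^*\pi(z)W$ for all $z\in Z$.
\end{theorem}

\begin{definition}
An embedding $\Phi:M_J(X)\to B(K,H)$ is \textbf{modular} if there are
unital $*$-homomorphisms $\lambda:\MJ\to B(H)$ and $\rho:\MJ\to B(K)$,
not required to be $w^*$-continuous, such that
\[
\Phi(azb)=\lambda(a)\Phi(z)\rho(b),\qquad a,b\in\MJ,\ z\in M_J(X).
\]
An embedding $\Phi':M_J(X)\to B(K',H')$ is a \textbf{dilation} of an
embedding $\Phi:M_J(X)\to B(K,H)$ if $H\subseteq H'$, $K\subseteq K'$
and $\Phi(z)=P_H\Phi'(z)|_K$ for all $z$.
\end{definition}

\begin{lemma}\label{one}
Every embedding $\Phi:M_J(X)\to B(K,H)$ has a modular dilation.
\end{lemma}

\begin{proof}
Embed $X$ in some $B(E)$. The $C^*$-algebra $C=B(\ell^2_J\otimes E)$
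contains both $M_J(X)$ and $\MJ=\MJ\otimes1$. Write
$\Phi=V^*\pi(\cdot)W$ as in Theorem \ref{hpw}, and put
\[
H'=\overline{[\pi(\MJ)VH]},\qquad K'=\overline{[\pi(\MJ)WK]},\qquad
\Phi'(z)=P_{H'}\pi(z)|_{K'}.
\]
Identify $H$ with $VH$ and $K$ with $WK$. The complete contraction
$\Phi'$ compresses to $\Phi$, so it is a complete isometry. It is
$w^*$-continuous because
\[
\langle\Phi'(z)\pi(b)W\xi,\pi(a)V\eta\rangle
=\langle\Phi(a^*zb)\xi,\eta\rangle,
\qquad a,b\in\MJ,\ \xi\in K,\ \eta\in H.
\]
Since $H'$ and $K'$ reduce $\pi(\MJ)$, it is modular, with
$\lambda(a)=\pi(a)|_{H'}$ and $\rho(b)=\pi(b)|_{K'}$.
\end{proof}

\begin{proposition}\label{both}
Let $\theta:M_J(X)\to M_J(Y)$ be an isomorphism. There is an embedding
$\Phi$ of $M_J(X)$ such that both $\Phi$ and $\Phi\circ\theta^{-1}$ are
modular.
\end{proposition}

\begin{proof}
Use $\theta$ to regard $M_J(X)$ and $M_J(Y)$ as one space $Z$ with two
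$\MJ$-bimodule actions. Start from any embedding $\Phi_0$ of $Z$. By
Lemma \ref{one} there are embeddings $\Phi_n:Z\to B(K_n,H_n)$,
$n\geq1$, such that $\Phi_n$ dilates $\Phi_{n-1}$ and is modular for the
first action when $n$ is odd, and for the second when $n$ is even.

Let $H_\infty$ and $K_\infty$ be the completions of $\bigcup_nH_n$ and
$\bigcup_nK_n$, and let $P_n$ and $Q_n$ be the projections onto $H_n$
and $K_n$. The forms $\langle\Phi_n(z)\xi,\eta\rangle$ extend one
another and have norm $\|z\|$. They therefore define a linear map
$\Phi:Z\to B(K_\infty,H_\infty)$ with
\[
P_n\Phi(z)|_{K_n}=\Phi_n(z)\quad\text{for all }n.
\]
This map is completely isometric because $P_n$ and $Q_n$ increase to the
identity. It is $w^*$-continuous because its coefficients at vectors of
$\bigcup_nK_n$ and $\bigcup_nH_n$ are. Put
\[
H=\overline{[\Phi(Z)K_\infty]},\qquad K=\overline{[\Phi(Z)^*H_\infty]}.
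\]
Each $\Phi(z)$ vanishes on $K^\perp$ and has range in $H$, so $\Phi$ may
be regarded as an embedding into $B(K,H)$. We show that as such it is
modular for both actions.

Fix one of the actions. Let $n$ run through the positive integers of the
corresponding parity, and let $\lambda_n,\rho_n$ be the
$*$-homomorphisms belonging to $\Phi_n$. For $a\in\MJ$, $z\in Z$,
$\xi\in K_m$ and $n\geq m$,
\begin{equation}\label{key}
\lambda_n(a)P_n\Phi(z)\xi=\Phi_n(az)\xi=P_n\Phi(az)\xi
\longrightarrow\Phi(az)\xi .
\end{equation}
These vectors $\Phi(z)\xi$ are total in $H$, and
$\|\lambda_n(a)P_n\|\leq\|a\|$. Hence $\lambda_n(a)P_n$ converges
pointwise on $H$ to an operator $\lambda(a)\in B(H)$ with
\[
\lambda(a)\Phi(z)=\Phi(az).
\]
This identity shows that $\lambda$ is a unital homomorphism. It
preserves adjoints because $(\lambda_n(a)P_n)^*=\lambda_n(a^*)P_n$.
Likewise, for $\eta\in H_m$ and $n\geq m$,
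\[
\rho_n(b)Q_n\Phi(z)^*\eta=Q_n\Phi(zb^*)^*\eta
\longrightarrow\Phi(zb^*)^*\eta .
\]
In the same way this gives a unital $*$-homomorphism
$\rho:\MJ\to B(K)$ with $\rho(b)\Phi(z)^*=\Phi(zb^*)^*$ for all $b$,
that is, $\Phi(z)\rho(b)=\Phi(zb)$.
\end{proof}

\begin{proof}[Proof that stable isomorphism implies $\Delta$-equivalence]
Let $\theta:M_J(X)\to M_J(Y)$ be an isomorphism, and take $\Phi$ as in
Proposition \ref{both}. Let $\lambda,\rho$ belong to $\Phi$ and
$\lambda',\rho'$ to $\Phi\circ\theta^{-1}$. Consider the von Neumann
algebras
\[
R_2=(\lambda(\MJ)\cup\lambda'(\MJ))'',\qquad
R_1=(\rho(\MJ)\cup\rho'(\MJ))''.
\]
The range $\cl Z$ of $\Phi$ is $w^*$-closed and is invariant under left
multiplication by $\lambda(\MJ)\cup\lambda'(\MJ)$ and right
multiplication by $\rho(\MJ)\cup\rho'(\MJ)$. These sets are selfadjoint,
so $R_2\cl ZR_1\subseteq\cl Z$.

Fix an index $0\in J$ and write $e=e_{00}$. Define embeddings of $X$ and
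$Y$, and projections $p_k,q_k\in R_k$, by
\begin{align*}
\phi(x)&=\Phi(e\otimes x), & p_2&=\lambda(e), & p_1&=\rho(e),\\
\psi(y)&=\Phi(\theta^{-1}(e\otimes y)), & q_2&=\lambda'(e), &
q_1&=\rho'(e).
\end{align*}
Then $\phi(X)=p_2\cl Zp_1$ and $\psi(Y)=q_2\cl Zq_1$. The operators
$\Phi(e_{ij}\otimes x)=\lambda(e_{i0})\phi(x)\rho(e_{0j})$ span a
$w^*$-dense subspace of $\cl Z$, and the same argument applies to $Y$.
Thus
\[
\wsp{R_2\phi(X)R_1}=\cl Z=\wsp{R_2\psi(Y)R_1}.
\]
The spaces $M_k=p_kR_kq_k$, $k=1,2$, are TRO's, and
\begin{align*}
\wsp{M_2\psi(Y)M_1^*}&=\wsp{p_2R_2\psi(Y)R_1p_1}=p_2\cl Zp_1=\phi(X),\\
\wsp{M_2^*\phi(X)M_1}&=\wsp{q_2R_2\phi(X)R_1q_1}=q_2\cl Zq_1=\psi(Y).
\end{align*}
This finishes the proof of Theorem \ref{thm}.
\end{proof}

Stable isomorphism is transitive, because
$M_I(M_J(X))\cong M_{I\times J}(X)$. As in \cite{ept}, we obtain the
following.

\begin{corollary}
On dual operator spaces, $\Delta$-equivalence is transitive.
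\end{corollary}

\section{Applications and an example}\label{appl}

The theorem for algebras, on which the proof in \cite{ept} depends, is
now a by-product. Let $X$ and $Y$ be unital $w^*$-closed algebras of
operators (resp.\ $w^*$-closed operator systems). They are
$\Delta$-equivalent \emph{as algebras} (resp.\ \emph{as systems}) if in
Definition \ref{defs} one can take $M_1=M_2$ and embeddings that are
unital homomorphisms (resp.\ unital). They are stably isomorphic as
algebras (resp.\ as systems) if the isomorphism $M_J(X)\to M_J(Y)$ can
be taken multiplicative (resp.\ unital).

\begin{corollary}[\cite{ep}, \cite{kk}]
For unital dual operator algebras, and for dual operator systems,
$\Delta$-equivalence and stable isomorphism in the above sense coincide.
\end{corollary}

\begin{proof}
Suppose that (\ref{tro}) holds with $M_1=M_2=M$ and with $X$ and $Y$
unital. Then the projections $p$ and $q$ of Lemma \ref{unitary} are
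identity operators. So $U$ is unitary, and the isomorphism
$y\mapsto UyU^*$ preserves units and products.

Conversely, let $\theta:M_J(X)\to M_J(Y)$ be an isomorphism of algebras
or of systems. It suffices to obtain Proposition \ref{both} with $\Phi$
unital, and multiplicative in the case of algebras. Indeed, then
$\lambda(a)=\Phi(a\otimes1)=\rho(a)$ and similarly $\lambda'=\rho'$. In
the last proof of Section \ref{main} we thus have $p_1=p_2=\phi(1)$,
$q_1=q_2=\psi(1)$ and $M_1=M_2$. Restricting to the ranges of $p_1$ and
$q_1$ makes $\phi$ and $\psi$ unital, and they are multiplicative when
$\Phi$ and $\theta$ are.

For algebras, let $\Phi$ be the identity representation of $M_J(X)$. The
second action is implemented by $a\mapsto\theta^{-1}(a\otimes1)$. This
is a unital contractive homomorphism on a $C^*$-algebra, hence a
$*$-homomorphism.

For systems, start with a unital $\Phi_0$. For a unital embedding, the
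theorems of Arveson and Stinespring \cite[Theorems 7.5 and 4.1]{paul}
give Theorem \ref{hpw} with $V=W$. Then Lemma \ref{one} produces unital
dilations, and their limit $\Phi$ is unital.
\end{proof}

Finally, a given embedding of $X$ need not be TRO-equivalent to any
embedding of a stably isomorphic space, even in dimension two.

\begin{example}
Let $X$ consist of the matrices
\[
sx+tx'=\begin{pmatrix}s&0\\ t&0\\ 0&s\end{pmatrix},
\qquad s,t\in\mathbb C.
\]
It is isomorphic to the two-dimensional column space, and so is stably
isomorphic to $\mathbb C$. Suppose that (\ref{tro}) holds with
$Y=\mathbb CT$ for some operator $T\neq0$. If $a\in M_2M_2^*$, then
$ax'$ lies in $X$ and has zero second column, so $ax'\in\mathbb Cx'$.
Since $x^*x'=0$, it follows that
\[
(M_2^*xM_1)^*(M_2^*x'M_1)=\{0\}.
\]
By (\ref{tro}), elements of $X$ are unchanged by compression to the
closed spans of the ranges of $M_2$ and $M_1$. Hence neither
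$M_2^*xM_1$ nor $M_2^*x'M_1$ is $\{0\}$, and each contains a non-zero
multiple of $T$. This gives $T^*T=0$, a contradiction.
\end{example}

\end{document}
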